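\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[vmargin=2.2cm,hmargin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{CThm}{Classical Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{Defi}{Definition}
\newtheorem{Rem}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Kummer's conjecture for almost all primes]
{Kummer's conjecture on the relative class number\\ holds for almost all primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1851 Kummer conjectured an asymptotic formula for the relative class number of
$\Q(\zeta_q)$. We prove it for a set of primes $q$ of relative density one. This was
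previously known only under the Elliott--Halberstam conjecture. More precisely, for every $C$
and all but $O(x/(\log x)^C)$ primes $q\le x$, the Kummer ratio is asymptotically determined by
which of the numbers $aq\pm1$ with $a\le\sqrt{\log q}$ are prime. We obtain similar formulae
for the Euler--Kronecker constant and for the residue of the Dedekind zeta function.
We also show, with no unproved hypothesis, that Kummer's formula is false if conductors with at most two
prime factors are allowed. The main input is a recent theorem of Hughes on shifted primes.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{conductor} we mean an integer $n\ge3$ with $n\not\equiv2\md4$. The Dedekind zeta
function of $K_n=\Q(\zeta_n)$ is
\[
\zeta_{K_n}(s)=\prod_{\chi\md n}L(s,\chi^*),
\]
where $\chi^*$ is the primitive character inducing $\chi$. We write $f_\chi$ for the modulus of
$\chi^*$. The even characters account for the maximal real subfield $K_n^+$. The letters $p$
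and $q$ always denote primes, and $\gamma$ is Euler's constant. The \emph{residue}
$\mathcal R(q)$ and the \emph{Euler--Kronecker constant} $\gamma_q$ are defined by
\[
\zeta_{K_q}(s)=\mathcal R(q)\Bigl(\frac1{s-1}+\gamma_q+O_q(|s-1|)\Bigr)\qquad(s\to1).
\]

\subsection{Kummer's conjecture}
The \emph{relative class number} $h_1(n)$ is the class number $h(n)$ of $K_n$ divided by that
of $K_n^+$.

\begin{Defi}
Let $g_n$ be the number of roots of unity in $K_n$, doubled if $n$ is not a prime power. Put
\[
G(n):=g_n\prod_{\substack{\chi\md n\\ \chi(-1)=-1}}\frac{\sqrt{f_\chi}}{2\pi},\qquad
R(n):=\frac{h_1(n)}{G(n)},\qquad r(n):=\log R(n).
\]
\end{Defi}

We call $R(n)$ the \emph{Kummer ratio}. For a prime conductor,
$G(q)=2q\,(q/4\pi^2)^{(q-1)/4}$. The class number formula \cite[Ch.~4]{Wa} says that
\begin{equation}\label{cnf}
R(n)=\prod_{\substack{\chi\md n\\ \chi(-1)=-1}}L(1,\chi^*).
\end{equation}

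\begin{conj}[Kummer, 1851]\label{Kconj}
We have $h_1(q)\sim G(q)$ as $q\to\infty$ through the primes.
\end{conj}

For individual primes the known bounds are far weaker. Kandhil, Languasco, Moree, Saad Eddin and
Sedunova \cite{KLMSS} proved that $|r(q)|<\log\log q+0.41$ for large $q$ if the odd $L$-series
modulo $q$ satisfy the Riemann Hypothesis, and nearly as much if they have no Siegel zero.
Conjecture \ref{Kconj} is in fact expected to be false. Granville \cite{Gr} showed that it
contradicts the Elliott--Halberstam conjecture (EH) and the Hardy--Littlewood conjecture taken
together. His counterexamples form a thin set, and the computations in \cite{KLMSS} show
$r(q)$ concentrated near $0$, with small spikes near $\pm\frac14$ and $\pm\frac18$.

It is therefore natural to ask whether Kummer was right for almost all primes. Murty and
Petridis \cite{MP}, improving on \cite{Gr}, proved that $r(q)$ is bounded on a set of primes of
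density one. To show that it tends to $0$ on such a set they had to assume EH. The difficulty
lies with the primes $p\equiv\pm1\md q$ below $q^2$, whose distribution is out of reach both of
the Bombieri--Vinogradov theorem and of the Generalized Riemann Hypothesis.

Our main result answers this question.

\begin{Thm}\label{main}
Let $0<\delta<\frac12$. Uniformly for $x\ge3$ and $(\log x)^{-1/2+\delta}\le t\le1$,
\[
\#\{3\le q\le x:\ |r(q)|>t\}\ll_\delta\frac{x}{t(\log x)^2}.
\]
In particular, $h_1(q)\sim G(q)$ along a set of primes of relative density one.
\end{Thm}

\begin{Rem}\label{sharp}
For fixed $t<\frac14$ the order $x/(\log x)^2$ is best possible, provided that the Sophie
Germain primes are as numerous as expected. See Section \ref{sec:pf3}.
\end{Rem}

Theorem \ref{main} comes from a formula that also describes the exceptions. For $\nu=\pm1$ put
\[
\sigma_\nu(n):=\sum_{\substack{1\le a\le\sqrt{\log n}\\ an+\nu\text{ prime}}}\frac1a,
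\]
and let $N(n)$ be the total number of terms in $\sigma_1(n)$ and $\sigma_{-1}(n)$.

\begin{Thm}\label{structure}
Let $C\ge1$ and $0<\eps<\frac12$. There is a set $\mathcal E$, with $O(x/(\log x)^C)$ elements
up to $x$, such that the following statements hold. All implied constants depend only on $C$
and $\eps$.
\begin{enumerate}[label={\arabic*)},wide]
\item For every conductor $n\notin\mathcal E$ we have $N(n)\le2C$ and
\[
r(n)=\frac{\varphi(n)}{2n}\bigl(\sigma_1(n)-\sigma_{-1}(n)\bigr)
+O\bigl((\log n)^{-1/2+\eps}\bigr).
\]
\item For every odd prime $q\notin\mathcal E$ we have
\begin{align*}
\frac{\gamma_q}{\log q}&=1-\sigma_1(q)+O\bigl((\log q)^{-1/2+\eps}\bigr),\\
\log\mathcal R(q)&=-\log\log q-\gamma+\sigma_1(q)+O\bigl((\log q)^{-1/2+\eps}\bigr).
\end{align*}
\end{enumerate}
\end{Thm}

For most primes the sums $\sigma_{\pm1}(q)$ are empty. Writing $\operatorname{Reg}(q)$ for the
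regulator of $K_q$, we obtain three asymptotic formulae.

\begin{cor*}
Let $0<\eps<\frac12$. For all but $O(x/(\log x)^{3/2})$ primes $q\le x$, each of the relations
\[
h_1(q)\sim G(q),\qquad \gamma_q\sim\log q,\qquad
h(q)\operatorname{Reg}(q)\sim\frac{2e^{-\gamma}\sqrt q}{\log q}\Bigl(\frac q{2\pi}\Bigr)^{\frac{q-1}2}
\]
holds with relative error $O((\log q)^{-1/2+\eps})$.
\end{cor*}

Ihara \cite{Ih} conjectured that $\gamma_q$ is always positive. Ford, Luca and Moree \cite{FLM}
found a counterexample, and proved under EH that $\gamma_q\sim\log q$ for almost all $q$. The
corollary removes this hypothesis. Thus Ihara's conjecture, too, holds for almost all primes.

Since $C$ is arbitrary, Theorem \ref{structure} applies inside the thin sets on which
Kummer's formula should fail. For a finite set $\mathcal A$ of positive integers, put
$\mu(\mathcal A):=\sum_{a\in\mathcal A}1/a$.

\begin{Thm}\label{false}\leavevmode
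\begin{enumerate}[label={\arabic*)},wide]
\item There is an infinite sequence of odd conductors $n$, each with at most two prime factors
and with none below $n^{1/4}$, along which $R(n)\to e^{1/4}$.
\item Let $|\mathcal A|=s$ and $\nu=\pm1$. Suppose that the number of primes $q\le x$ for which
$aq+\nu$ is prime for every $a\in\mathcal A$ is not $O(x/(\log x)^{s+2})$. Then
$e^{\nu\mu(\mathcal A)/2}$ is a limit point of the sequence $R(q)$.
\end{enumerate}
\end{Thm}

Part 2) removes EH from Granville's theorem on the limit points of $R(q)$. Taking
$\mathcal A=\{2\}$, we see that Conjecture \ref{Kconj} is false unless there are only
$O(x/(\log x)^3)$ Sophie Germain primes up to $x$. Myers \cite{My} proved under EH that the
extension of Kummer's conjecture to all conductors holds for almost all $n$ and fails for
infinitely many $n$. Theorems \ref{structure} and \ref{false} make both statements unconditional.

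\begin{Rem}
We do not disprove Conjecture \ref{Kconj} itself, because we cannot arrange that the conductors
in Part 1) are prime. Remark \ref{pairs} describes the obstacle.
\end{Rem}

The deep input is a theorem of Hughes \cite{Hu}, stated in Section \ref{sec:hughes}. It belongs to the
determinant method introduced by OpenAI \cite{OAI} and developed by L\"u, Wang and Wu \cite{LWW}
and by Lichtman \cite{Li}. It counts the primes $bh\pm1$ for almost all $h$, when $b$ runs over
certain products of small primes. We need the primes $an\pm1$ for all multipliers $a$, and we
divide these into three ranges. For $a$ larger than about $n^2$, the Bombieri--Vinogradov theorem suffices. For $a$
between $\exp(\sqrt{\log n})$ and $n^2$, we split off a factor $b$ from $a$ and apply Hughes's
theorem with $h=na/b$. The multipliers with no such factor are handled by a sieve for each
modulus separately, so that they do not enlarge $\mathcal E$. For smaller $a$ we use high moments
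in $n$.

Section \ref{sec:prelim} collects the results we quote. In Section \ref{sec:sums} we express the
invariants through two prime power sums and estimate their initial segments. The remaining
ranges are treated in Section \ref{sec:long}, and the theorems are proved in Section
\ref{sec:proofs}. Section \ref{sec:remarks} contains further comments.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\nu\in\{-1,1\}$, the number $Q$ is large, $L:=\log Q$, and $n\sim Q$ means
$Q<n\le2Q$. The divisor function is $\tau$. Implied constants may depend on $C$ and $\eps$, and
are not claimed to be effective.

\subsection{Prime number distribution and sieves}
Let $\psi(y;n,b)$ be the sum of the von Mangoldt function $\Lambda(m)$ over $m\le y$ with
$m\equiv b\md n$.

\begin{CThm}[Bombieri--Vinogradov]\label{BV}
For every $A>0$,
\[
\sum_{n\le x^{2/5}}\max_{y\le x}\max_{(b,n)=1}\Bigl|\psi(y;n,b)-\frac y{\varphi(n)}\Bigr|
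\ll_A\frac x{(\log x)^A}.
\]
\end{CThm}

\begin{CThm}[Fundamental lemma]\label{FL}
Let $s\ge1$ and $2\le z\le Y$. For each $p\le z$, remove $\omega(p)\le\min(s,p-1)$ residue
classes modulo $p$ from an interval of length $Y$. Put $V=\prod_{p\le z}(1-\omega(p)/p)$ and
$u=\log Y/\log z$. The number of integers that remain is
\[
YV\bigl(1+O_s(e^{-u})\bigr)+O_s(Y^{2/3}).
\]
In particular it is $O_s(YV)$.
\end{CThm}

See \cite[Ch.~28]{Da} and \cite[Ch.~2]{HR}. We will often use the following consequence.

\begin{lem}\label{tuples}
Let $a_in+b_i$, $1\le i\le s$, be distinct linear forms, each equal either to $n$ or to
$an\pm1$ with $1\le a\le Q$. Put $\Delta=\prod_ia_i\prod_{i<j}|a_ib_j-a_jb_i|$. The number of
$n\sim Q$ for which none of the forms has a prime factor $p\le Q^{1/4}$ is
\[
\ll_s\Bigl(\frac\Delta{\varphi(\Delta)}\Bigr)^s\frac Q{L^s}\ll_sQ\Bigl(\frac{\log L}L\Bigr)^s.
\]
In particular this bounds the number of $n\sim Q$ for which all the forms are prime.
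\end{lem}

\begin{proof}
No two of the forms are proportional, so $1\le\Delta\le(2Q)^{s^2}$. Let $\omega(p)$ be the number
of roots of their product modulo $p$. If $\omega(p)=p$ for some $p\le Q^{1/4}$, there is nothing
to count. Otherwise apply Classical Theorem \ref{FL} with $z=Q^{1/4}$. For $p\nmid\Delta$ we have
$\omega(p)=s$ and $1-s/p\le(1-1/p)^s$, so Mertens' theorem gives the first bound. The second
follows from $\Delta/\varphi(\Delta)\ll\log\log(3\Delta)$.
\end{proof}

We also need a result of Chen's type. It is contained in the case $K=2$, $u=3$, $v=16$ of
Heath-Brown \cite[Lemma~1]{HB}.

\begin{CThm}\label{chen}
For large $x$ there are $\gg x/(\log x)^2$ odd integers $n\le x$ such that $2n+1$ is prime and
$n$ is either a prime or a product of two primes exceeding $n^{1/4}$.
\end{CThm}

\subsection{Hughes's theorem}\label{sec:hughes}
Fix
\begin{equation}\label{params}
c\ge2,\qquad0<\vartheta<\tfrac12,\qquad0<\kappa<\min\bigl(\vartheta,\tfrac{1-2\vartheta}3\bigr).
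\end{equation}
For large $x$ put $w_i=(8c)^{i-1}(\log x)^\kappa$, and let $M$ be the largest integer with
$cw_M\le(\log x)^\vartheta$. The \emph{bands} are the disjoint sets of primes
\[
\mathcal P_i=\{p:\ e^{w_i}<p\le e^{cw_i}\}\qquad(1\le i\le M).
\]
For $T\subseteq\{1,\dots,M\}$, let $A_T$ be the set of products $\prod_{i\in T}p_i$ with
$p_i\in\mathcal P_i$. Finally, put
\[
\Lambda_w(m)=\prod_{p\le w}\frac p{p-1}\,\mathbf 1_{p\nmid m}.
\]

\begin{Thm*}[Hughes {\cite[Theorem~12]{Hu}}]
Given \eqref{params} and $A>0$, there are constants $K$ and $B$ with the following property. Let
$|T|=K$ and $(\log x)^B\le w\le\exp((\log x)^{1-\kappa})$. Let $\xi(b)=\prod_{p\mid b}\xi(p)$ for
$b\in A_T$, where the $\xi(p)$ are complex numbers with $|\xi(p)|\le1$. Then, uniformly in $T$, $w$ and $\xi$,
\begin{equation}\label{hughes}
\sum_{h\ge1}\Bigl|\sum_{\substack{b\in A_T\\ x<bh+\nu\le2x}}
\xi(b)\,(\Lambda-\Lambda_w)(bh+\nu)\Bigr|\ll\frac x{(\log x)^A}.
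\end{equation}
\end{Thm*}

Hughes proves this for every fixed nonzero shift. It is the only recent result used in the proofs
of our theorems. The paper \cite{Hu} is a preprint. It reports that this theorem has been checked
in Lean, with some results from the literature, such as the Vinogradov--Korobov bounds, taken as
hypotheses.

\section{Reduction to prime power sums}\label{sec:sums}

By the prime number theorem for arithmetic progressions, the limits
\begin{align*}
F_\nu(n)&:=\lim_{y\to\infty}\Bigl(\varphi(n)\sum_{\substack{m\le y\\ m\equiv\nu\md n}}
\frac{\Lambda(m)}m-\log y\Bigr),\\
H_\nu(n)&:=\lim_{y\to\infty}\Bigl(\varphi(n)\sum_{\substack{m\le y\\ m\equiv\nu\md n}}
\frac{\Lambda(m)}{m\log m}-\log\log y\Bigr)
\end{align*}
exist. For the same reason, the Dirichlet series of $\log L(s,\chi)$ and $L'/L(s,\chi)$ converge
at $s=1$ when $\chi$ is not principal. For $n\ge3$ we have
\begin{equation}\label{orth}
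\sum_{\substack{\chi\md n\\ \chi(-1)=-1}}\chi(m)
=\frac{\varphi(n)}2\bigl(\mathbf 1_{m\equiv1\md n}-\mathbf 1_{m\equiv-1\md n}\bigr),
\end{equation}
and therefore
\begin{equation}\label{oddprod}
\prod_{\substack{\chi\md n\\ \chi(-1)=-1}}L(1,\chi)=\exp\Bigl(\frac{H_1(n)-H_{-1}(n)}2\Bigr).
\end{equation}

For a prime conductor, $\mathcal R(q)=\prod_{\chi\ne\chi_0}L(1,\chi)$ and
$\gamma_q=\gamma+\sum_{\chi\ne\chi_0}L'/L(1,\chi)$. We insert the identity
$\sum_{\chi\ne\chi_0}\chi(m)=\varphi(q)\mathbf 1_{m\equiv1\md q}-\mathbf 1_{q\nmid m}$ and the
estimates
\[
\sum_{m\le y}\frac{\Lambda(m)}m=\log y-\gamma+o(1),\qquad
\sum_{2\le m\le y}\frac{\Lambda(m)}{m\log m}=\log\log y+\gamma+o(1).
\]
This gives the familiar formulae (compare \cite{FLM})
\begin{equation}\label{others}
\gamma_q=-F_1(q)-\frac{\log q}{q-1},\qquad
\log\mathcal R(q)=H_1(q)-\gamma-\log\Bigl(1-\frac1q\Bigr).
\end{equation}

\subsection{Three lemmas}
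The first lemma deals with the difference between \eqref{cnf} and \eqref{oddprod}. There is no
difference when $n$ is prime.

\begin{lem}\label{ramified}
For all but $O(Q^{1/2}L^5)$ conductors $n\sim Q$,
\[
r(n)=\tfrac12\bigl(H_1(n)-H_{-1}(n)\bigr)+O(1/L).
\]
\end{lem}

\begin{proof}
For $p\mid n$ write $n=p^vn_p$ with $p\nmid n_p$. We have $\chi^*(p)\ne0$ exactly when $\chi$ is
induced by a character modulo $n_p$. So passing from $\chi$ to $\chi^*$ adds to the logarithm of
\eqref{oddprod} the sum, over $p\mid n$, of
\[
\sum_{k\ge1}\frac1{kp^k}\sum_{\substack{\chi\md{n_p}\\ \chi(-1)=-1}}\chi(p^k).
\]
This vanishes if $n_p\le2$. Otherwise, by \eqref{orth}, its absolute value is at most $n_p/p^k$,
where now $k\ge1$ is least with $p^k\equiv\pm1\md{n_p}$. If these bounds are all at most $L^{-2}$,
the total is $O(1/L)$.

In the remaining case $p^k<n_pL^2$ for some $p\mid n$. Then $n=p^v(p^k\mp1)/a$ with $a\le2L^2$
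and $k,v\ll L$. Moreover $p^2\le pn_pL^2\le2QL^2$. There are $O(Q^{1/2}L^5)$ such $n$.
\end{proof}

\begin{lem}\label{powers}
For all but $O(Q^{4/5})$ integers $n\sim Q$,
\[
n\sum_{\substack{k\ge2\\ p^k\equiv\nu\md n}}\frac{\log p}{p^k}\le Q^{-1/5}.
\]
\end{lem}

\begin{proof}
Every term has $p^k>Q/2$, and $\tau(p^k-\nu)\log p\ll p^{k/10}$. There are $O(\sqrt y)$ powers
$p^k\le y$ with $k\ge2$. Hence the left side, summed over $n\sim Q$, is
\[
\ll Q\sum_{k\ge2,\ p^k>Q/2}p^{-9k/10}\ll Q^{3/5}.
\]
Now apply Markov's inequality.
\end{proof}

The use of the upper bound sieve to control small multipliers goes back to Granville \cite{Gr}.
We need the following quantitative form.

\begin{lem}\label{short}
For all but $O(Q/L^C)$ integers $n\sim Q$ we have $N(n)\le2C$ and
\[
Z(n):=\sum_{\substack{\sqrt L<a\le3e^{\sqrt L}\\ an+\nu\ \mathrm{prime}}}\frac1a
\le L^{-1/2+\eps}.
\]
\end{lem}

\begin{proof}
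Let $s$ be the least integer exceeding $2C$. If $N(n)\ge s$, then $s$ of the forms $an\pm1$ with
$a\le\sqrt{\log2Q}$ are prime. There are $O(L^{s/2})$ choices of these forms. By Lemma
\ref{tuples}, the number of such $n$ is $\ll QL^{-s/2}(\log L)^s\ll Q/L^C$.

Next fix an integer $k>C/\eps$. Expand $Z(n)^k$ and group the equal multipliers. This gives
$O_k(1)$ sums, each over distinct multipliers $a_1,\dots,a_l$ with fixed multiplicities
$e_1,\dots,e_l\ge1$, where $\sum e_i=k$. For each $i$,
\[
\sum_{\sqrt L<a\le3e^{\sqrt L}}a^{-e_i}\ll L^{1-e_i/2}.
\]
Indeed the sum is $O(\sqrt L)$ if $e_i=1$, and $O(L^{(1-e_i)/2})$ otherwise. By Lemma \ref{tuples},
each of the $O_k(1)$ sums contributes to $\sum_{n\sim Q}Z(n)^k$ an amount
\[
\ll Q\Bigl(\frac{\log L}L\Bigr)^l\prod_{i=1}^lL^{1-e_i/2}\le Q(\log L)^kL^{-k/2}.
\]
So $Z(n)>L^{-1/2+\eps}$ for only $O(Q(\log L)^kL^{-k\eps})=O(Q/L^C)$ values of $n$.
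\end{proof}

\section{The large multipliers}\label{sec:long}

Let $j_0$ be the least integer with $2^{j_0}\ge Qe^{\sqrt L}$, and put
\[
E_j(n):=\varphi(n)\sum_{\substack{2^j<m\le2^{j+1}\\ m\equiv\nu\md n}}\frac{\Lambda(m)}m-\log2.
\]
The following estimate is our substitute for EH. Since about $L$ values of $j$ lie below the
Bombieri--Vinogradov range, the essential point is that the bound is $o(L)$.

\begin{prop}\label{long}
For all but $O(Q/L^C)$ integers $n\sim Q$,
\[
\sum_{j\ge j_0}|E_j(n)|\ll L^{1/2+\eps}.
\]
\end{prop}

\begin{proof}
Write $x=2^j$. If $x>Q^3$, partial summation and Classical Theorem \ref{BV} give
\[
\sum_{n\sim Q}|E_j(n)|\ll\frac Qx\sum_{n\le2Q}\max_{y\le2x}
\Bigl|\psi(y;n,\nu)-\frac y{\varphi(n)}\Bigr|\ll\frac Q{j^{C+1}}.
\]
The sum of this over $2^j>Q^3$ is $O(Q/L^C)$. Hence these $j$ contribute at most $1$ for all but
$O(Q/L^C)$ values of $n$.

There remain $O(L)$ values of $j$, those with $Qe^{\sqrt L}\le x\le Q^3$. For these,
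$L\le\log x\le3L$. The multipliers $a$ with $x<an+\nu\le2x$ lie in an interval
$I\subset[Y/2,3Y]$ of length $Y:=x/n$, and
\begin{equation}\label{logY}
\log Y\gg\sqrt L+j-j_0.
\end{equation}
Since $an/(an+\nu)=1+O(1/x)$, we have
\begin{equation}\label{Ej}
E_j(n)=\frac{\varphi(n)}n\sum_{a\in I}\frac{\Lambda(an+\nu)}a-\log2+O(L/x).
\end{equation}

Choose the parameters \eqref{params} so that
\begin{equation}\label{beta}
\beta:=(\vartheta-\kappa)\frac{\log c}{\log(8c)}>\frac12-\frac\eps2.
\end{equation}
This holds if $\vartheta$ is close to $\frac12$, $\kappa$ is small and $c$ is large. Take
$A=2C+9$, and let $K$ and $B$ be given by Hughes's theorem. We may assume that $B\ge2$, and we put
$w=(\log x)^B$. Note that $M\ll\log L$ and $\Lambda_w\ll\log L$.

\medskip\noindent\emph{Step 1: splitting off a factor in $A_T$.}
We use the identity of Ramar\'e's type from \cite[Lemma~14]{Hu}; see also \cite[\S2]{Li}. Let
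$\omega_i(k)$ be the number of primes in $\mathcal P_i$ that divide $k$. For $|T|=K$ put
\[
\rho_T(k)=\prod_{i\in T}\frac1{1+\omega_i(k)}\prod_{\substack{i\notin T\\ i<\max T}}
\mathbf 1_{\omega_i(k)=0},\qquad
U(a)=\sum_{|T|=K}\ \sum_{\substack{bk=a\\ b\in A_T}}\rho_T(k).
\]
A set $T$ can contribute to $U(a)$ only if it consists of the first $K$ indices $i$ with
$\omega_i(a)\ge1$. For this $T$ there are $\prod_{i\in T}\omega_i(a)$ choices of $b$. For each of
them and each $i\in T$ we have $1+\omega_i(a/b)\ge\omega_i(a)$, with equality unless the chosen prime divides $a$ twice. Thus
$0\le U\le1$, and $U(a)=1$ unless $a$ lies in one of the sets
\begin{align*}
\mathcal B&=\{a:\ \omega_i(a)\ge1\text{ for fewer than $K$ indices }i\},\\
\mathcal S&=\{a:\ p^2\mid a\text{ for some $p$ in a band}\}.
\end{align*}
In \eqref{Ej} we write
\begin{equation}\label{split}
\Lambda=\Lambda_w+U(a)(\Lambda-\Lambda_w)+(1-U(a))(\Lambda-\Lambda_w),
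\end{equation}
where $\Lambda$ and $\Lambda_w$ are evaluated at $an+\nu$. We treat the three terms in turn.

\medskip\noindent\emph{Step 2: the first term.}
Let $I'\subseteq I$ be an interval of length $Y'$. The condition $p\nmid an+\nu$ removes one class
of $a$ if $p\nmid n$, and none otherwise. If $Y'\ge\sqrt Y$, Classical Theorem \ref{FL} applies
with $z=w$ and $u\gg\sqrt L/\log L$. It gives
\[
\frac{\varphi(n)}n\sum_{a\in I'}\Lambda_w(an+\nu)
=Y'\prod_{p\mid n,\ p>w}\Bigl(1-\frac1p\Bigr)+O(Y/L)=Y'+O(Y/L).
\]
Here we used that $n$ has $O(L)$ prime factors and that $w\ge L^2$. If $Y'<\sqrt Y$ the same
estimate is trivial. By partial summation, the first term of \eqref{split} contributes
$\log2+O(1/L)$ to \eqref{Ej}. The errors sum over $j$ to $O(1)$.

\medskip\noindent\emph{Step 3: the second term.}
Let $D_j(n)$ be its contribution to \eqref{Ej}. Fix a smooth function $W$, compactly supported in
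$(0,\infty)$, with $W(y)=1/y$ on $[\frac12,3]$. Then $1/a=(n/x)W(an/x)$ for $a\in I$. Put
\[
S_T(h)=\sum_{\substack{b\in A_T\\ x<bh+\nu\le2x}}W\Bigl(\frac{bh}x\Bigr)(\Lambda-\Lambda_w)(bh+\nu).
\]
The definition of $U$ gives
\[
D_j(n)=\frac{\varphi(n)}x\sum_{|T|=K}\sum_{k\ge1}\rho_T(k)S_T(kn).
\]
The sum $S_T(h)$ does not depend on how $h$ is factored as $kn$, and $0\le\rho_T\le1$. Therefore
\begin{equation}\label{Dsum}
\sum_{n\sim Q}|D_j(n)|\le\frac{2Q}x\sum_{|T|=K}\sum_h\tau(h)|S_T(h)|.
\end{equation}

By Mellin inversion, $W(y)=\int_{\mathbb R}\widetilde W(t)y^{it}\,dt$ with $\widetilde W$
integrable. Applying \eqref{hughes} with $\xi(p)=p^{it}$, and integrating over $t$, we get
\[
\sum_h|S_T(h)|\ll xL^{-A}.
\]
Trivially $S_T(h)\ll Lx/h$, and $S_T(h)=0$ for $h>3x$. Hence $\sum_h\tau(h)^2|S_T(h)|\ll xL^5$. By
the Cauchy--Schwarz inequality,
\[
\sum_h\tau(h)|S_T(h)|\ll xL^{(5-A)/2}=xL^{-C-2}.
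\]
There are at most $M^K\ll L$ sets $T$ and $O(L)$ values of $j$. So \eqref{Dsum} yields
\[
\sum_{n\sim Q}\sum_j|D_j(n)|\ll Q/L^C.
\]
Thus $\sum_j|D_j(n)|\le1$ for all but $O(Q/L^C)$ values of $n$.

\medskip\noindent\emph{Step 4: the third term.}
Averaging this term over $n$ would give too large an exceptional set, so we estimate it for each
$n$. First,
\[
|\mathcal S\cap I|\le3Y\sum_{p>\exp(L^\kappa)}p^{-2}\ll Y\exp(-L^\kappa),
\]
so the multipliers in $\mathcal S$ contribute $O(1)$ after summing over $j$. The multipliers for
which $an+\nu$ is a proper prime power also contribute $O(1)$ to the part involving $\Lambda$,
provided that $n$ satisfies the bound of Lemma \ref{powers}.

If $a\in\mathcal B$, there is a set $T'$ of $K-1$ indices such that $a$ has no prime factor in any
$\mathcal P_i$ with $i\notin T'$. By Mertens' theorem,
\begin{equation}\label{density}
\prod_{i\notin T'}\prod_{p\in\mathcal P_i}\Bigl(1-\frac1p\Bigr)
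=\prod_{i\notin T'}\frac{1+O(1/w_i)}c\ll c^{-M}\ll L^{-\beta}.
\end{equation}
The last step holds because $(8c)^M\gg L^{\vartheta-\kappa}$, by the maximality of $M$. All primes
in the bands are at most $\exp((3L)^\vartheta)$, which is less than $\sqrt Y$ by \eqref{logY}.
There are $(\log L)^{O(1)}$ choices of $T'$. So Classical Theorem \ref{FL} with $z=\sqrt Y$,
together with \eqref{density} and \eqref{beta}, gives
\begin{equation}\label{B1}
|\mathcal B\cap I|\ll YL^{-1/2+\eps/2}.
\end{equation}

Suppose in addition that $an+\nu$ is prime. This prime exceeds $Y$, so $a$ also avoids the class
$-\nu/n$ modulo each $p\le\sqrt Y$ with $p\nmid n$. That class is not $0$. Since
$1-2/p\le(1-1/p)^2$, the same sieve gives
\begin{equation}\label{B2}
\#\{a\in\mathcal B\cap I:\ an+\nu\text{ prime}\}\ll\frac n{\varphi(n)}\,\frac Y{\log Y}\,
L^{-1/2+\eps/2}.
\end{equation}
We use \eqref{B1} for the part involving $\Lambda_w$ and \eqref{B2} for the part involving
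$\Lambda$. In view of \eqref{logY}, their total contribution to $\sum_j|E_j(n)|$ is
\[
\ll L^{-1/2+\eps/2}\sum_{2^{j_0}\le2^j\le Q^3}\Bigl(\log L+\frac L{\sqrt L+j-j_0}\Bigr)
\ll L^{1/2+\eps/2}\log L\ll L^{1/2+\eps}.
\]
Together with Steps 2 and 3, this proves the proposition.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{structure}}
Discard the $O(Q/L^C)$ integers $n\sim Q$ that are exceptional, for either sign $\nu$, in Lemmas
\ref{ramified}--\ref{short} or in Proposition \ref{long}. The others satisfy $N(n)\le2C$. We claim
that they also satisfy
\begin{align}
F_\nu(n)&=\Bigl(\frac{\varphi(n)}n\sigma_\nu(n)-1\Bigr)\log n+O(L^{1/2+\eps}),\label{F}\\
H_\nu(n)&=\frac{\varphi(n)}n\sigma_\nu(n)-\log\log n+O(L^{-1/2+\eps}).\label{H}
\end{align}
We evaluate both limits along $y=2^J$.

Consider first the terms with $m\le2^{j_0}$. Proper prime powers contribute $O(Q^{-1/5})$ by Lemma
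\ref{powers}. The primes have the form $m=an+\nu$ with $1\le a\le3e^{\sqrt L}$. By Lemma
\ref{short}, those with $a>\sqrt{\log n}$ contribute $O(L^{1/2+\eps})$ to $F_\nu(n)$ and
$O(L^{-1/2+\eps})$ to $H_\nu(n)$. There are at most $2C$ primes with $a\le\sqrt{\log n}$, and for
each of them
\[
\frac{\varphi(n)}m=\frac{\varphi(n)}{an}+O(1/Q),\qquad\log m=\log n+O(\log L).
\]
These primes produce the terms involving $\sigma_\nu(n)$ in \eqref{F} and \eqref{H}, with
acceptable errors.

By Proposition \ref{long}, the terms with $2^{j_0}<m\le y$ contribute to $F_\nu(n)$ the amount
\[
\sum_{j_0\le j<J}\bigl(\log2+E_j(n)\bigr)=\log y-\log2^{j_0}+O(L^{1/2+\eps}).
\]
For $2^j<m\le2^{j+1}$ we have $1/\log m=(1+O(1/j))/(j\log2)$. As the terms are nonnegative and
$j_0\asymp L$, the same range contributes to $H_\nu(n)$ the amount
\[
\sum_{j_0\le j<J}\Bigl(\frac1j+O\Bigl(\frac1{j^2}+\frac{|E_j(n)|}j\Bigr)\Bigr)
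=\log\log y-\log\log2^{j_0}+O(L^{-1/2+\eps}).
\]
Since $\log2^{j_0}=\log n+O(\sqrt L)$, we obtain \eqref{F} and \eqref{H}.

Part 1) now follows from \eqref{H} and Lemma \ref{ramified}. Part 2) follows from \eqref{F},
\eqref{H} and \eqref{others}. Finally, let $Q$ run over the large powers of $2$, and let
$\mathcal E$ consist of all the discarded integers together with the finitely many small ones. Then
$\mathcal E$ has $O(x/(\log x)^C)$ elements up to $x$. \qed

\subsection{Proof of Theorem \ref{main} and of the corollary}
For the two forms $n$ and $an+\nu$ in Lemma \ref{tuples} we have $\Delta=a$. Also
$\sum_{a\le X}(a/\varphi(a))^2\ll X$. Summing over dyadic ranges of $q$ beyond $\sqrt x$, we get for
$1\le X\le\log x$
\begin{equation}\label{paircount}
\#\{q\le x:\ aq+1\text{ or }aq-1\text{ is prime for some }a\le X\}\ll\frac{Xx}{(\log x)^2}.
\end{equation}

To prove Theorem \ref{main} we may assume that $x$ is large. Apply Theorem \ref{structure} with $C=2$ and
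$\eps=\delta/2$. Suppose that $\sqrt x<q\le x$, $q\notin\mathcal E$ and $|r(q)|>t$. The error term
is smaller than $t/2$, so $\sigma_1(q)+\sigma_{-1}(q)>t$. These sums have at most four terms in
all. Hence $aq+1$ or $aq-1$ is prime for some $a<4/t$. The stated bound follows from
\eqref{paircount}. The choice $t=(\log x)^{-1/4}$ gives the last assertion of the theorem.

By \eqref{paircount} with $X=\sqrt{\log x}$, we have $N(q)=0$ for all but
$O(x/(\log x)^{3/2})$ primes $q\le x$. The corollary now follows from Theorem \ref{structure} with
$C=2$ and the class number formula
\[
h(q)\operatorname{Reg}(q)=2\sqrt q\,\Bigl(\frac q{2\pi}\Bigr)^{\frac{q-1}2}\mathcal R(q).
\]
In the same way, Lemma \ref{tuples} with $s=1$ shows that $N(n)=0$ for almost all $n$. Hence
$R(n)\to1$ along a set of conductors of relative density one. \qed

\subsection{Proof of Theorem \ref{false}}\label{sec:pf3}
Fix $\nu$ and a set $\mathcal A$ with $s$ elements. Let $\mathcal N$ be a set of odd conductors
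such that each $n\in\mathcal N$ has all its prime factors greater than $n^{1/4}$, and $an+\nu$ is
prime for every $a\in\mathcal A$. Assume that the counting function of $\mathcal N$ is not
$O(x/(\log x)^{s+2})$. We show that $\nu\mu(\mathcal A)/2$ is a limit point of $r(n)$ along
$\mathcal N$.

Fix $X\ge\max\mathcal A$, and apply Theorem \ref{structure} with $C=s+2$ and $\eps=\frac14$. Remove
from $\mathcal N$ the elements of $\mathcal E$. Remove also those $n$ for which a form $an\pm1$
with $a\le X$, other than the $s$ prescribed forms, is prime. Lemma \ref{tuples} applies to the
$s+2$ forms consisting of $n$, the prescribed forms and the extra one. It shows that we have removed
only $O_X(x/(\log x)^{s+2})$ elements up to $x$. So infinitely many elements remain.

For a large remaining $n$, the sums $\sigma_{\pm1}(n)$ consist of the prescribed terms and at most
$2C$ others, each smaller than $1/X$. Moreover $\varphi(n)/n\to1$ along $\mathcal N$. Hence
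\begin{equation}\label{limit}
\Bigl|r(n)-\frac{\nu\mu(\mathcal A)}2\Bigr|\le\frac CX+o(1).
\end{equation}
Since $X$ is arbitrary and $C$ does not depend on it, our assertion follows.

For Part 1), take $\mathcal A=\{2\}$ and $\nu=1$, and let $\mathcal N$ be the set in Classical
Theorem \ref{chen}. For Part 2), let $\mathcal N$ be the set of odd primes in the hypothesis. \qed

\medskip
The estimate \eqref{limit} also shows that, for fixed $t<\frac14$, all but $O_t(x/(\log x)^3)$ Sophie
Germain primes $q\le x$ have $r(q)>t$. This justifies Remark \ref{sharp}.

\section{Remarks on the theorems}\label{sec:remarks}

\begin{Rem}[Uniform bounds and the mean value]
Our results do not improve the bounds of \cite{KLMSS}, which hold for every large prime. The two can
be combined. By \cite[Theorem~1]{KLMSS} we have $R(q)\ll(\log q)^3$, whether or not there is a
Siegel zero. Take $C=5$ in Theorem \ref{structure}, use this bound on $\mathcal E$, and note that
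$R(q)\ll1$ outside $\mathcal E$. With the corollary, this gives
\[
\frac1{\pi(x)}\sum_{3\le q\le x}\Bigl|\frac{h_1(q)}{G(q)}-1\Bigr|\ll(\log x)^{-1/2+\eps}.
\]
\end{Rem}

\begin{Rem}[What a disproof for primes would involve]\label{pairs}
Fix $t>0$ and $C\ge1$. Suppose that the number of primes $q\le x$ with $|r(q)|>t$ is not
$O(x/(\log x)^C)$. Then Theorem \ref{structure} gives a fixed $a\le2C/t$ and a fixed sign such that
$aq\pm1$ is prime for infinitely many primes $q$. No such $a$ appears to be known. So any proof that
produces this many counterexamples to Conjecture \ref{Kconj} would solve a problem of Sophie
Germain type.
\end{Rem}

\begin{Rem}[The spikes and the shape of the distribution]
The spikes at $\pm\frac14$ and $\pm\frac18$, attributed in \cite[\S6]{KLMSS} to primes $2q\pm1$
and $4q\pm1$, are the terms $a=2$ and $a=4$ of Theorem \ref{structure}.

The rest of this remark is heuristic. Suppose that the points $\nu a/\log q$ with $aq+\nu$ prime
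behave like a Poisson process of intensity one on the real line. Then $r(q)\log q$ should have a
limiting Cauchy distribution with scale $\pi/2$, rather than a normal one. Its tail predicts about
$x/(t(\log x)^2)$ primes $q\le x$ with $|r(q)|>t$, when $t$ is small and $t\log x$ is large. This
agrees with Theorem \ref{main}, and suggests that the theorem holds down to $t=1/\log x$. Our range
stops at $(\log x)^{-1/2+\delta}$ mainly because of the restriction $\vartheta<\frac12$ in
\eqref{params}, which limits the saving in \eqref{density}.
\end{Rem}

\end{document}
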